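# Spin Glass Order and the Absence of an Activation Gap in AKLT Models on Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider AKLT models with $M$ singlets per link on random graphs of fixed connectivity $z$, where a cavity calculation predicts a spin glass for $M>M_{SG}=2/(\sqrt{z-1}-1)$. Throughout this region we prove that a) the ground state has Edwards–Anderson order in a multipole of rank at most $M$, b) the spin gap on $N$ sites is of order exactly $1/N$, and c) the thermodynamic limit has no activation gap: $N^{-1}\ln\mathrm{Tr}\,e^{-H/T}$ is at least a stretched exponential in $1/T$. The last result also holds at the two critical points. For $M=1$ the order is magnetic and is present if and only if $z\ge11$.

## I. Introduction

Frustrated quantum magnets seldom have ground states that can be written down. The models of Affleck, Kennedy, Lieb and Tasaki (AKLT) [1] are an exception. On a graph of connectivity $z$ they have spin $S=zM/2$ and Hamiltonian $H=\sum_e h_e$, where $h_e$ projects onto total spin greater than $2S-M$ on the link $e$. Their ground state correlations are those of a classical antiferromagnet of unit vectors $n_i$ [2].

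Laumann, Parameswaran, Sondhi and Zamponi [3] applied the cavity method to this antiferromagnet on random regular graphs. With
$$b=z-1,\qquad\theta=\frac{M}{M+2},$$
they found that the paramagnet is unstable when $b\theta^2>1$, that is, when $M>M_{SG}$. They went on to propose a spectrum with at most polynomially many families of symmetry breaking states of exponentially small energy, and a gap to local excitations above each. These arguments were heuristic.

The rigorous work on tree-like AKLT models that we know of concerns Néel order on trees and related bipartite graphs [4–6]. On random regular graphs, the closest result is the location of the analogous transition in the classical Ising antiferromagnet [7]. Quantum glass order has been proved in the transverse-field Sherrington–Kirkpatrick model [8]. None of these works treats the AKLT glass.

Here we establish that the glass exists, and find that its spectrum differs from the proposal. Let $G$ be a uniformly random simple $z$-regular graph on $N$ sites, with $z\ge3$. Define
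$$\Gamma_{ij}=\sum_{l=1}^M(2l+1)\langle P_l(n_i\cdot n_j)\rangle,\qquad q=N^{-2}\,\mathrm{Tr}\,(J\Gamma J)^2,$$
where $P_l$ is the Legendre polynomial and $J$ projects out the constant vector. For $i\ne j$, the $l$th term is proportional to the quantum correlator of rank-$l$ multipoles. Uniform order does not contribute to $q$. For $M=1$ the singlet property of the ground state gives $q=9\chi_{SG}/N+O(N^{-2})$, where $\chi_{SG}=N^{-1}\sum_{ij}\langle n_i\cdot n_j\rangle^2$.

**Theorem 1.** *If $M>M_{SG}$, then for every $\epsilon>0$ there is $q_0>0$ with $\liminf_N\mathbb P(q\ge q_0)\ge1-\epsilon$. If $M=1$ and $z\le10$, then $q\to0$ in probability.*

**Theorem 2.** *On every simple $z$-regular graph, $H\ge c\,\mathbf S_{\rm tot}^2/N$ with $c=c(z,M)>0$. If $M>M_{SG}$, the lowest nonsinglet energy on $G$ is $O(1/N)$ in probability.*

**Theorem 3.** *If $M\ge M_{SG}$, there are $A,T_0>0$ such that for each fixed $0<T<T_0$, with probability tending to one as $N\to\infty$,*
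$$p(T):=\frac1N\ln\mathrm{Tr}\,e^{-H/T}\ \ge\ \exp(-AT^{-3/4}).$$
*If $M>M_{SG}$, the exponent $3/4$ can be replaced by any number greater than $2/3$.*

Theorem 2 excludes symmetry breaking states of exponentially small energy. We regard Theorem 3 as the main result. A dilute gas of gapped excitations above subexponentially many vacua would give $p(T)\sim e^{-\Delta/T}$, and the theorem excludes this law for every $\Delta>0$.

Section II reviews the classical mapping and uses it to build trial states. Section III contains the transfer matrix estimates, and Section IV bounds the spin gap. Glass order is proved in Section V and Theorem 3 in Section VI. The Appendix treats the $M=1$ paramagnet.

## II. AKLT States and Their Classical Companion

Throughout, $c$ and $C$ are positive constants that depend only on $z,M$ and may change from line to line. The sphere has total measure one.

### A. Trial states

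A state is a polynomial, homogeneous of degree $2S$ in a spinor $\zeta_i\in\mathbb C^2$ at each site. The kernel of $h_{ij}$ consists of the polynomials divisible by $s_{ij}^M$, where $s_{ij}=\det(\zeta_i,\zeta_j)$ [2,9]. The normalized ground state is the singlet $\Psi\propto\prod s_{ij}^M$.

Choosing a unit spinor for each $n\in S^2$ embeds each spin space in $L^2(S^2)$. Let $\Pi_i$ project onto this subspace, and put $\Pi=\prod_i\Pi_i$. Then $|\Psi|^2$ is the classical measure
$$\mu_G=\frac1{Z_G}\prod_{\langle ij\rangle}w(n_i,n_j),\qquad w(x,y)=(M+1)\Big(\frac{1-x\cdot y}2\Big)^M.$$
Let $E_B$ be conditional expectation given the spins outside a set $B$. With norms in $L^2(\mu_G)$, put
$$\mathcal E(f)=\sum_e\|(1-E_e)f\|^2 .$$

If $f$ does not depend on the two spins of $e$, then $f\Psi$ lies in $\mathcal K_e=\ker h_e\otimes L^2(\text{other sites})$. For general $f$ it follows that $\mathrm{dist}(f\Psi,\mathcal K_e)\le\|(1-E_e)f\|$. Since $\mathcal K_e\subset\mathrm{ran}\,\Pi_i$ for $i\in e$,
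$$\sum_i\|(1-\Pi_i)f\Psi\|^2\le\mathcal E(f),\qquad\langle\Pi f\Psi,H\,\Pi f\Psi\rangle\le\mathcal E(f).\tag1$$

Let $\Omega_B$ project onto the intersection of the $\mathcal K_e$ over links touching $B$, and suppose the graph is simple there. The $s_{ij}$ are coprime, and their $M$th powers exhaust the degree at each site of $B$. Every vector in the range of $\Omega_B$ is therefore $\Psi$ times a function of the spins outside $B$. Hence
$$\|(1-\Omega_B)f\Psi\|\ge\|(1-E_B)f\|.\tag2$$

### B. A bound on the free energy

Let $\Lambda$ be the channel that measures each $\Pi_i$ and, on outcome zero, replaces site $i$ by a fixed spin state. The operator $\Lambda^*(h_e)$ lies between $0$ and $1$ and vanishes on $\mathcal K_e$. For normalized $f$, the physical state obtained by applying $\Lambda$ to $f\Psi$ thus has energy at most $\mathcal E(f)$.

Now let $f_X$ depend on a random label $X$. By Holevo's bound, the entropy of the resulting mixture is at least the mutual information between $X$ and the outcome of any measurement. The Gibbs variational principle gives
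$$\ln\mathrm{Tr}\,e^{-H/T}\ge I(X;\text{outcome})-T^{-1}\,\mathbb E\,\mathcal E(f_X).\tag3$$

### C. The graph ensemble

We generate $G$ by pairing $zN$ half-links uniformly. The result is simple with probability bounded below, and is then uniform [10]. A self-loop is assigned $h_e=0$ and a factor $(\zeta_i^1)^{2M}$ in $\Psi$.

Integrating the weights that touch $s$ given sites over those sites gives a number in $[C^{-s},C^s]$, whatever the other spins are. The lower bound is Jensen's inequality, since $\int\ln w(x,y)\,dy$ is a finite constant. This has the following consequence.

**(F)** *Rewiring links among $s$ sites, or conditioning on their spins, changes the law of the spins at distance at least two from them by a density in $[C^{-s},C^s]$.*

Exchanging the ends of two links changes $\ln Z_G$ and, at fixed $T$, $\ln\mathrm{Tr}\,e^{-H/T}$ by bounded amounts. Both therefore deviate from their means by $\epsilon N$ with probability exponentially small in $N$ [10, Theorem 2.19].

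## III. Transfer Matrix Estimates on Trees

Let $\mathbb T$ be the $z$-regular tree with a distinguished oriented link $o$. An oriented link $e$ runs from $e^-$ to $e^+$, and $\bar e$ is its reverse. Depth means distance from $o$, and $B_r$ is the set of sites of depth less than $r$. A *random view* of $G$ is a uniformly random covering map $\mathbb T\to G$. It is injective on any fixed ball with probability tending to one.

The operator $W$ with kernel $w$ has eigenvalue $(-1)^l\lambda_l$ on spherical harmonics of degree $l$, where [3]
$$\lambda_l(M)=\prod_{k=0}^{l-1}\frac{M-k}{M+2+k}.$$
These numbers vanish for $l>M$ and are nondecreasing in $M$. Let $Y(n)$ be the vector of real orthonormal harmonics with $0\le l\le M$.

The cavity density $\eta_e$ is the law of $n_{e^-}$ with $e$ removed, and its *message* is $u_e=W\eta_e$. They obey
$$\eta_{i\to j}\propto\prod_{k\sim i,\ k\ne j}u_{k\to i}.\tag4$$
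Messages are nonnegative polynomials of degree at most $M$ with integral one. By compactness, any $\eta$ produced by (4) is at most some constant $C_0$. Its message lies in
$$\mathcal U=\{W\eta:\ \eta\text{ a probability density},\ \eta\le C_0\}.$$
This is a compact convex set of polynomials with values in $[c,C]$. The recursion is a Lipschitz map $\mathcal U^b\to\mathcal U$.

Messages can be read off a local observable. Put
$$\Phi_e=\frac{Y(n_{e^-})\otimes Y(n_{e^+})}{w(n_{e^-},n_{e^+})},\qquad\phi_e=E_e\Phi_e .$$
For any finite subtree $B$ containing $e$,
$$E_B\Phi_e=\frac{\eta_e(Y)\otimes\eta_{\bar e}(Y)}{\int\eta_eu_{\bar e}},\tag5$$
where the cavity densities are computed from the spins outside $B$. The denominator lies in $[c,C]$, so $\phi_e$ is bounded and continuous. Since $Y_{00}=1$ and $\eta_e(Y)$ determines $u_e$ linearly, we can write $u_e=\mathcal G(E_B\phi_e)$ with $\mathcal G$ Lipschitz. We extend $\mathcal G$ to a Lipschitz map from all matrices into $\mathcal U$.

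For $M\ge2$ the recursion may have homogeneous solutions besides the paramagnet. The next lemma shows that their correlations decay no faster than the paramagnet's.

**Lemma.** *Let $u\in\mathcal U$ and $\eta=u^b/\int u^b$. Let $\eta_\pm$ be the even and odd parts of $\eta$ under $n\to-n$. Then $\|\eta_-\|_\infty\le C\|u-W\eta\|$. The stationary Markov chain with two-site law proportional to $\eta_+(x)w(x,y)\eta_+(y)$ satisfies*
$$\langle n_0\rangle=0,\qquad\langle n_0\cdot n_{2j}\rangle\ge\theta^{2j}.$$

*Proof.* Since $c\le u\le C$, we have $u_-\eta_-\ge cu_-^2$ and $|\eta_-|\le C|u_-|$ pointwise. Also $W\le0$ on odd functions. Hence
$$c\|u_-\|_2^2\le\int u_-\eta_-\le\int(u-W\eta)\,\eta_-\le C\|u-W\eta\|\,\|u_-\|_2 .$$
The first claim follows from the equivalence of norms on polynomials of degree at most $M$.

With $t=(1-x\cdot y)/2$,
$$\iint\eta_+(x)\,t^M\,\eta_+(y)=\frac1{M+1}\sum_{l\ \rm even}\lambda_l(M)\|\eta_l\|_2^2,$$
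where $\eta_l$ is the component of degree $l$. Compare this with the same identity at $M+1$, keeping $\eta$ fixed. Monotonicity of $\lambda_l$ gives $\langle t\rangle\ge(M+1)/(M+2)$, that is, $\langle n_0\cdot n_1\rangle\le-\theta$.

The chain is reversible and $|n|=1$, so $\langle n_0\cdot n_k\rangle$ is the $k$th moment of a probability measure on $[-1,1]$. Jensen's inequality gives the bound at $k=2j$. The mean vanishes by evenness. ∎

## IV. Bounds on the Spin Gap

The spin $\mathbf S_i$ acts on polynomials as a first-order differential operator. Define a two-site operator on $\ker h_{ij}$ by
$$\mathbf J_{ij}(s_{ij}^MF)=(\mathbf S_is_{ij}^M)\,F,$$
and set it to zero on the orthogonal complement. Since $s_{ij}$ is a singlet, $\mathbf J_{ji}=-\mathbf J_{ij}$. The operators $\mathbf D_i=\mathbf S_i-\sum_{j\sim i}\mathbf J_{ij}$ therefore sum to $\mathbf S_{\rm tot}$.

A state annihilated by all $h_{ij}$ at site $i$ is $\prod_{j\sim i}s_{ij}^M$ times a polynomial independent of $\zeta_i$. By the product rule, $\mathbf D_i$ annihilates it. These operators act on a star of fixed finite dimension, so $\mathbf D_i^\dagger\cdot\mathbf D_i\le C\sum_{j\sim i}h_{ij}$. Cauchy–Schwarz now gives
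$$\mathbf S_{\rm tot}^2\le N\sum_i\mathbf D_i^\dagger\cdot\mathbf D_i\le CNH.\tag6$$
In particular, a state of energy $o(1/N)$ is within $o(1)$ of a singlet, and all its local magnetizations tend to zero.

For the upper bound we use a single-mode state, as in [11]. The positive matrix $J\Gamma J$ has trace at most $CN$, so it has an eigenvalue at least $cNq$. Let $a$ be a corresponding unit eigenvector. For some harmonic with $1\le l\le M$, the function $f=\sum_ia_iY_{lm}(n_i)$ satisfies
$$\|f\|^2\ge cNq,\qquad\mathcal E(f)\le C.$$
The vector $\Pi f\Psi$ has total spin $l$. By (1), its squared norm is at least $cNq-C$ and its unnormalized energy is at most $C$. For large $Nq$ there is thus a nonsinglet level below $C/(Nq)$. Theorem 2 follows from this, (6) and Theorem 1.

## V. Regular Random Graphs: The Spin Glass State

Suppose the first assertion of Theorem 1 fails. Then there are $\epsilon_N\to0$ and a subsequence on which the event
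$$\mathcal A=\{G\text{ simple},\ q\le\epsilon_N\}$$
has probability bounded below. We show that on $\mathcal A$ the local correlations are those of a homogeneous solution of (4). These decay too slowly to occur on a random graph.

### A. Pinning

We use the pinning argument of [12], which is applied to random regular graphs in [13]. Choose $k$ uniformly in $\{0,\dots,K-1\}$, and reveal the spins of a sample of $\mu_G$ in $k$ random balls of radius $K$. Write $\langle\cdot\rangle_*$ for the conditioned measure.

Let $f,f'$ be observables bounded by one. Suppose $f$ is located in finitely many random views, and $f'$ in the $K$-ball of a further independent view. Revealing that ball increases $\mathbb E\langle f\rangle_*^2$ by at least $\mathbb E\langle f;f'\rangle_*^2$, where the semicolon denotes covariance. Summing over $k$ gives
$$\mathbb E\langle f;f'\rangle_*^2\le1/K.\tag7$$

Let $K\to\infty$ slowly, and let $\kappa_1,\kappa_2,\dots$ be the laws of $\langle\cdot\rangle_*$ in independent random views. Along a further subsequence they converge in distribution, jointly with $1_{\mathcal A}$, to random Gibbs measures on $\mathbb T$. We keep the same names for the limits. By (7), the joint law of finitely many views converges to the product of the $\kappa_i$.

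Put $\tilde Y_i=Y(n_i)-N^{-1}\sum_jY(n_j)$. Then $q$ is the mean squared norm of the two-replica overlap $N^{-1}\sum_i\tilde Y_i\otimes\tilde Y_i'$. By (F), if $K$ grows slowly enough, this overlap still tends to zero on $\mathcal A$ after pinning, and also after rewiring boundedly many links. The trace of its mean is $N^{-1}\sum_i|\langle\tilde Y_i\rangle_*|^2$. We conclude:

**(H)** *On $\mathcal A$, with or without a bounded rewiring, the moments $\langle Y(n_i)\rangle_*$ at two independent random sites agree in the limit.*

### B. The cavity equations hold

Take the root links $e_1,\dots,e_t$ of $t$ views and replace them by $(e_i^+,e_{i+1}^-)$, cyclically. The new graph is again uniform, with uniformly marked links. By (F), drawing the pinned values from the old graph instead of the new one changes their law by a bounded density. An asymptotically almost sure property of the view from a new link therefore also holds for the view from an old one.

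The new local law is obtained by dividing by the old link weights and multiplying by the new ones. This operation passes to the limit, because integrating out the endpoints as in (5) makes the density bounded and continuous.

Let $\tilde\kappa_i$ be $\kappa_i$ divided by the weight of its root link. The corresponding measure at the new link $(e_t^+,e_1^-)$ is proportional to the joint law of the two outer branches under
$$\prod_{i\le t}\tilde\kappa_i\ \prod_{i<t}w(n_{e_i^+},n_{e_{i+1}^-}).$$
Take $t$ odd and integrate out each even-numbered view with its two adjacent weights. By (5), each produces a kernel with values in $[c,C]$.

Such a kernel contracts Hilbert's projective metric by a fixed factor, and positive operators never expand it [14]. The two outer branches are therefore independent up to $Ce^{-ct}$ in total variation. As $t$ is arbitrary, $\tilde\kappa_1$ is almost surely a product across its root link. Every link of $\mathbb T$ has the same distribution as the root, so the same holds across every link.

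The factors define cavity densities $\eta_e$. Given $n_i$, the branches at site $i$ are independent, and a neighbor $k$ has law proportional to $w(n_i,y)\eta_{k\to i}(dy)$. The Gibbs condition at $i$ forces the marginal of $n_i$ to be proportional to $\prod_ku_{k\to i}$. This marginal is also proportional to $\eta_{i\to j}u_{j\to i}$, so (4) holds.

### C. The messages are homogeneous

Now take $t=2$, and write $\eta=\eta_{e_1}$, $u=u_{\bar e_1}$ and $u'=u_{\bar e_2}$. Rewiring changes the marginal at $e_1^-$ from $\eta u/\int\eta u$ to $\eta u'/\int\eta u'$. It leaves the law of a third view unchanged.

By (H), the two marginals have the same $Y$-moments on $\mathcal A$. The polynomial
$$v=\frac{u}{\int\eta u}-\frac{u'}{\int\eta u'}$$
has degree at most $M$, so $\int\eta v^2=0$. Hence $u=u'$. The same argument compares any link of the first view with the root of the second. On $\mathcal A$, all messages thus equal a single fixed point of (4).

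By the Lemma, $\kappa_1$ then has zero magnetization, and its correlation at distance $2j$ is at least $\theta^{2j}$. By (7), the spatial average $\bar n$ of the spins also tends to zero on $\mathcal A$.

### D. Frustration

By Friedman's theorem [15], with probability tending to one all adjacency eigenvalues of $G$ except the top one have modulus at most $2\sqrt b+o(1)$. Averaging over nonbacktracking paths of length $2j$ is a polynomial in the adjacency matrix. On $[-2\sqrt b,2\sqrt b]$ this polynomial is bounded by $(2j+1)b^{-j}$, a fact used to bound correlations in [16].

For every spin configuration, the path average of $n_i\cdot n_k$ is therefore at most $|\bar n|^2+(2j+1)b^{-j}+o(1)$. Taking expectations on $\mathcal A$ gives
$$\theta^{2j}\le(2j+1)b^{-j}\quad\text{for all }j.$$
This contradicts $b\theta^2>1$, and proves the first assertion of Theorem 1.

## VI. Regular Random Graphs: Absence of an Activation Gap

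We show that a very small $p(T)$ would force local observables to relax quickly, and the messages on opposite sides of a link to be nearly independent. Together these properties make the messages homogeneous, and the Lemma then supplies an observable that relaxes slowly.

Fix $\alpha\in(2/3,3/4]$ and $A\ge1$, and set
$$L=AT^{-\alpha},\qquad\gamma=LT,\qquad\delta=e^{-L/4},\qquad R=\lfloor L/(32\ln b)\rfloor.$$
The constants $c,C$ do not depend on $A$ or $T$, and $T$ is taken small after $A$ is fixed. Then $\gamma\to0$, while $\gamma^2L$ grows as a power of $1/T$. Powers of $1/T$ can thus be absorbed into $e^{-c\gamma^2L}$ or $e^{-c\gamma L}$. Note also that $\delta b^{4R}\le e^{-L/8}$.

By concentration, it suffices to rule out a subsequence with
$$\lim\mathbb E\,p(T)\le e^{-L}.\tag8$$
Assume (8). Given $G$ and a sample of $\mu_G$, a random view defines an empirical law on spin configurations of $\mathbb T$. Along a further subsequence it converges in distribution to a random measure $\nu$, invariant under the automorphisms of $\mathbb T$. The mean $\mu=\mathbb E\nu$ is a Gibbs measure. On the tree, norms and $\mathcal E$ refer to $\mu$. We write $V(f)=\|(1-E_{B_{2R}})f\|^2$.

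### A. Local excitations

We claim that every real continuous function $f$ of the spins in $B_{2R}$ satisfies
$$V(f)\le C\gamma^{-1}\mathcal E(f)+e^{-L/2}\|f\|_\infty^2.\tag9$$
Take $\|f\|_\infty=1$ and $g=e^{if}$. Then $V(g)\ge cV(f)$ and $\mathcal E(g)\le\mathcal E(f)$.

Choose $\lfloor\delta N\rfloor$ random views. Keep those whose ball of radius $4R+4$ is a tree containing no other root. The chance of being kept is the same at all tree-like locations, and exceeds $1/2$. In the $j$th kept view, multiply $\Psi$ by $g_j^{X_j}$. Here $g_j$ is the copy of $g$, and the $X_j$ are independent bits with mean $\rho=e^{-L/8}$.

After applying $\Lambda$, measure $\Omega_B$ in each copy $B$ of $B_{2R}$. Outcome zero is impossible if $X_j=0$. If $X_j=1$, its probability $\pi_j$ is at least $\|(\Pi'-\Omega_B)g_j\Psi\|^2$, where $\Pi'$ is the product of the $\Pi_i$ over $B$ and its neighbors. By (1) and (2),
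$$\pi_j\ge\|(1-E_B)g_j\|^2-\mathcal E(g_j).$$
Outcome zero reveals that $X_j=1$. Since the inputs are independent, the mutual information is at least $\sum_j\rho\,\pi_j\ln(1/\rho)$.

Average (3) over the graph and the views, let $N\to\infty$, and use (8). This gives
$$\frac L8\big[V(g)-\mathcal E(g)\big]-\frac{\mathcal E(g)}T\le\frac{2e^{-L}}{\delta\rho}=2e^{-5L/8},$$
which implies (9).

### B. Slowly varying approximations to the messages

Color the links with finitely many colors, so that links of one color neither touch nor are joined by a link. Let $D$ apply all the $E_e$, one color at a time. On a local function only finitely many factors act, and the support grows by a bounded distance.

Each $E_e$ commutes with all but boundedly many others. The detectability lemma, in the form of [17, Lemma 1], therefore gives
$$\mathcal E(Df)\le C\big(\|f\|^2-\|Df\|^2\big).$$
Apply this componentwise to $f_k=D^k\phi_o$. For $k\le cR$ all the factors that act lie in $B_{R/2}$, so $E_{B_{2R}}f_k$ does not depend on $k$. Thus $\mathcal E(f_{k+1})\le C[V(f_k)-V(f_{k+1})]$. Inserting this in (9) and iterating, we obtain
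$$V(f_k)+\mathcal E(f_k)\le Ce^{-c\gamma k}.$$
Since $E_{B_d}f_k=E_{B_d}\phi_o$ when $k\le cd$, it follows that
$$\|(E_{B_d}-E_{B_R})\phi_o\|^2\le Ce^{-c\gamma d}\qquad(d\le R).\tag10$$
This step adapts the argument of [18] that fast relaxation implies loss of memory of the boundary.

From now on, $u_e$ denotes the messages of the conditional measure $\langle\cdot\rangle_R=E_{B_R}$. Let $\hat\phi_o$ be $f_{\lfloor cR\rfloor}$ averaged over the automorphisms fixing $o$. Transport it to every oriented link, and put $\hat u_e=\mathcal G(\hat\phi_e)$.

If $e$ lies in $B_{R/3}$, then $\langle\hat\phi_e\rangle_R=\langle\phi_e\rangle_R$, and $B_R$ is contained in the ball of radius $2R$ about $e$. Therefore
$$\|\hat u_e-u_e\|^2+\mathcal E(\hat u_e)+\mathcal E(\hat\phi_e)\le e^{-c\gamma L}.\tag11$$
We need both families. The $u_e$ satisfy (4) exactly. The $\hat u_e$ have small $\mathcal E$ and transform covariantly under automorphisms.

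### C. Ground states of rewired graphs

Let $d\le R/8$. Let $x$ and $y$ list the messages directed towards or across $o$ from its two sides, down to depth $2d$. Measure distances between lists by the largest distance between entries. Define
$$\mathcal D(\nu)=\sup_\Theta\big[\nu_{xy}(\Theta)-(\nu_x\otimes\nu_y)(\Theta)\big],$$
where $\Theta$ is 1-Lipschitz and may be taken bounded by $C$. This is the Wasserstein distance of $(x,y)$ from independence. We claim that
$$\mathbb E\,\mathcal D(\nu)\le e^{-c\gamma L}.\tag12$$
In the cavity method, such dependence signals a multiplicity of states [19]. We construct the states from the ground states of nearby graphs.

*The ensemble.* In a uniform graph $G'$, mark distinct random oriented links $e_1,\dots,e_m,e_1',\dots,e_m'$, where $m=\lfloor\delta N\rfloor$. Give the branches behind their endpoints independent random labelings.

Let $X$ be an independent uniform permutation. Form $G$ by joining $e_j^-$ to $e_{X(j)}'^-$, and $e_j^+$ to $e_{X(j)}'^+$, in place of the marked links. Then $G$ is also uniform with uniformly marked links, and
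$$\frac{d\mu_G}{d\mu_{G'}}=\mathcal N\prod_jg_j .$$
Here $\mathcal N$ is a constant and $g_j$ is the ratio of the two new weights to the two old ones. Expanding the new weights in harmonics shows that $g_j$ is a fixed bilinear form in $\Phi_{e_j}$ and $\Phi_{e'_{X(j)}}$.

Call $j$ good if the balls of radius $2R+2$ about its two links in $G'$ are disjoint trees that meet no other marked link. It is bad with probability at most $C\delta b^{2R}+o(1)$.

For good $j$, apply at both links the averaging operation that turns $\Phi$ into $\hat\phi$. This turns $g_j$ into $\hat g_j$, the same bilinear form in the two $\hat\phi$'s. By (5), it lies in $[c,C]$ once the four endpoints are integrated out, and further averaging preserves these bounds. For bad $j$, put $\hat g_j=g_j$. Our trial functions for the Hamiltonian on $G'$ are
$$f_X=\Big(\mathcal N\prod_j\hat g_j\Big)^{1/2}.$$
The averagings are built from conditional expectations of $\mu_{G'}$ in separated regions. So $f_X^2\mu_{G'}$ is a probability measure, and it agrees with $\mu_G$ on all spins that were not averaged.

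*The energy.* Each bad $j$ contributes at most $4z$ to $\mathcal E(f_X)$. For good $j$, let $G_j$ be $G$ with the $j$th rewiring undone. In computing the contribution of $j$, the averagings in the other regions can be removed, since conditional expectations are self-adjoint. The contribution is then
$$\frac{\mu_{G_j}\big[\sum_e\mathrm{Var}_e\sqrt{\hat g_j}\,\big]}{\mu_{G_j}[g_j]},$$
where $\mathrm{Var}_e$ is the conditional variance associated with $E_e$.

The denominator is at least $c$, and $\sqrt{\hat g_j}$ is Lipschitz in the two $\hat\phi$'s. Moreover, $G_j$ is uniform and its two marked links are uniform. The expected contribution is thus at most $C\mathcal E(\hat\phi_o)+o(1)$. Altogether,
$$\mathbb E\,\mathcal E(f_X)\le m\,e^{-c\gamma L}+o(N).\tag13$$

*The information.* After $\Lambda$, perform the coherent state measurement on every spin. From the outcomes at depth $R$ behind $e_j^-$ and $e_i'^-$ in $G'$, compute message lists $x_j$ and $y_i$. This does not use $X$.

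For good $j$, the spins used for $x_j$ and $y_{X(j)}$ are not arguments of $f_X$, so $\Lambda$ does not disturb them. Jointly over the good $j$, they have exactly their $\mu_G$ law. Apart from the bad indices, the pairs $(x_j,y_{X(j)})$ therefore sample the empirical law of $(x,y)$ in $G$. Put
$$U_\Theta=\frac1m\sum_j\Theta(x_j,y_{X(j)})-\frac1{m^2}\sum_{i,j}\Theta(x_j,y_i).$$
Take a finite $\epsilon$-net of the functions $\Theta$, independent of $N$. The law of large numbers gives
$$\mathbb E\max_\Theta U_\Theta\ge\mathbb E\,\mathcal D(\nu)-C\delta b^{2R}-2\epsilon-o(1).$$

If $X$ were independent of the lists, Azuma's inequality for permutations would give $\mathbb Ee^{tmU_\Theta}\le e^{Ct^2m}$ for $t>0$. The variational formula for relative entropy therefore bounds the mutual information, given the marked graph $G'$, by
$$I\ge tm\,\mathbb E\max_\Theta U_\Theta-Ct^2m-\ln|\text{net}|.$$
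Insert this and (13) in (3). Let $N\to\infty$, then $\epsilon\to0$, and optimize over $t$. By (8),
$$c\,\big(\mathbb E\,\mathcal D(\nu)-C\delta b^{2R}\big)_+^2\le T^{-1}e^{-c\gamma L}+e^{-3L/4}.$$
This proves (12).

### D. The messages are nearly homogeneous

Take $d=\lfloor c_1\gamma L\rfloor$. We choose the constant $c_1$ so small that each error of the form $C^de^{-c\gamma L}$ below is still exponentially small in $\gamma L$.

Let $v$ run over the $b^d$ sites at depth $d$ behind $o^-$. Let $\sigma_v$ be the message from $v$ to its parent $v^*$. Then $u_o$ is a $C^d$-Lipschitz function of $\sigma=(\sigma_v)$.

The message $\sigma_v$ comes from one side of the link $vv^*$. All the other $\sigma_{v'}$ are directed towards that link from the other side. Replace the $u$'s by $\hat u$'s using (11), and apply (12) at this link using the invariance of $\nu$. Separating the coordinates one at a time, we find that the $\nu$-law of $\sigma$ is within expected Wasserstein distance $C^de^{-c\gamma L}$ of a product measure.

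Let $\omega_v(\sigma)$ be the largest change in $u_o$ obtainable by replacing $\sigma_v$ with another element of $\mathcal U$. It too is $C^d$-Lipschitz. The Efron–Stein inequality for the product measure gives
$$\mathbb E\,\mathrm{Var}_\nu(u_o)\le\sum_v\mu(\omega_v^2)+C^de^{-c\gamma L}.\tag14$$

Replacing $\sigma_v$ by $\sigma'$ reweights the law of the spins in $B_d$ by $\sigma'(n_{v^*})/\sigma_v(n_{v^*})\in[c,C]$. Since $u_o=\mathcal G(\langle\phi_o\rangle_R)$,
$$\omega_v\le C|a_v|,\qquad a_v=\langle\phi_o;\tau_v\rangle_R,\qquad\tau_v=\frac{Y(n_{v^*})}{\sigma_v(n_{v^*})}.$$
Fix one component of $\phi_o$ and one of $Y$. Set $\Sigma=\sum_v\mu(a_v^2)$ and $f=\sum_va_v\tau_v$. This $f$ does not depend on the spins in $B_{d-1}$, so (10) gives
$$\Sigma=\mu\big(\langle\phi_o;f\rangle_R\big)\le Ce^{-c\gamma d}\,V(f)^{1/2}.\tag15$$

We bound $V(f)$ using (9). The function $f$ depends on the spins $n_{v^*}$ and on the messages entering $B_d$. It is $C^d$-Lipschitz in those messages, because each $a_v$ is computed from them by $O(d)$ levels of recursion and Markov transitions.

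Let $\hat f$ be the same function of the $\hat u$'s. Resampling a link changes at most one of the spins $n_{v^*}$, which occurs in $b$ terms. It also changes the $\hat u$'s, and these changes are controlled by (11). Hence
$$\|f-\hat f\|^2\le C^de^{-c\gamma L},\qquad\mathcal E(\hat f)\le C\Sigma+C^de^{-c\gamma L}.$$
Now (9) gives $V(f)\le C\gamma^{-1}(\Sigma+1)$, and (15) becomes
$$\Sigma^2\le C\gamma^{-1}e^{-c\gamma d}(\Sigma+1).$$
It follows that $\Sigma$, and with it the right side of (14), is at most $e^{-c\gamma^2L}$.

Under $\nu$, all the $\hat u_e$ have the same mean and variance. Using (11) once more,
$$\|u_e-u_o\|\le e^{-c\gamma^2L}\qquad\text{for all }e\text{ in }B_{R/3}.\tag16$$

### E. A slow observable

By (4) and (16), $u=u_o$ solves the homogeneous equation $u=W\eta$ up to an error $e^{-c\gamma^2L}$ in $L^2(\mu)$. Under $\langle\cdot\rangle_R$, the spins along a path form a Markov chain with transitions $w(x,y)\eta_{k\to i}(y)/u_{k\to i}(x)$.

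By (16) and the Lemma, its initial law and each transition differ from those of the Lemma's chain by at most $e^{-c\gamma^2L}$ in mean total variation. For sites $v,v'$ at depth $r\le R/4$ behind $o^-$, a distance $2j$ apart, this gives
$$\mu\big(\langle n_v\cdot n_{v'}\rangle_R-\langle n_v\rangle_R\cdot\langle n_{v'}\rangle_R\big)\ge\theta^{2j}-Cr\,e^{-c\gamma^2L}.$$

Apply (9) to the components of $f=\sum_vn_v$, summed over these $b^r$ sites. We have $\mathcal E(f)\le zb^r$. Each site has at least $b^j/2$ partners at distance $2j$, for $1\le j\le r$. Dividing by $b^r$,
$$\sum_{j=1}^r(b\theta^2)^j\le\frac C\gamma+Cr\,b^re^{-c\gamma^2L}.\tag{17}$$

If $b\theta^2\ge1$, take $\alpha=3/4$, so that $\gamma^2L=A^4/\gamma$. Take $r=\lceil2C/\gamma\rceil$, with $C$ as in (17). For a sufficiently large constant $A$, the last term tends to zero with $T$, and (17) fails.

If $b\theta^2>1$, take any $\alpha\in(2/3,3/4]$ and let $r$ be a large constant times $\ln(1/\gamma)$. Then $b^r$ is a power of $1/T$, and (17) fails again.

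In both cases (8) is impossible for small $T$. This proves Theorem 3.

## VII. Concluding Remarks

The AKLT ground state on a random regular graph has glass order throughout the region predicted in [3], and for $M=1$ the predicted boundary is exact. Breaking rotation symmetry costs energy at least of order $1/N$. The low-temperature thermodynamics is not activated, either in the glass or at the critical points $(z,M)=(5,2)$ and $(10,1)$.

Several questions remain. For $M\ge2$ we have not shown that the ordered multipole is the dipole, nor have we excluded order in the five cases with $2\le M\le M_{SG}$. Theorem 3 also does not identify the low-lying levels. They may be soft local excitations, as in Section VI A, or metastable states, as in Section VI C. Deciding between these would show whether an individual pure state has a local gap. We have no reason to think that the exponents $3/4$ and $2/3$ are optimal.

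## Appendix: The Paramagnet for $M=1$, $z\le10$

We use the second moment method, with the reduction to an operator norm of [20]. In computing moments, self-loops carry their natural weight $w(x,x)=0$.

Let $k$ be a symmetric kernel that is constant on pairs of cells of a finite partition of the spin space. Counting pairings shows that configurations with link density $\varrho$ and site density $f$ have expected total weight
$$\exp N\Big[b\int f\ln f-\frac z2\iint\varrho\ln\frac\varrho k+o(1)\Big].\tag{A1}$$
Take step kernels increasing uniformly to $w$, and $\varrho\propto k$. This gives $\mathbb EZ_G\ge e^{-o(N)}$.

By Jensen's inequality, the bracket in (A1) is at most $\frac z2\ln\langle\varphi,k\varphi\rangle+o(1)$, where $\varphi=f^{b/z}$ and $\|\varphi\|_{z/b}=1$. For two replicas the kernel is $w\otimes w=(1-x\cdot y)(1-x'\cdot y')$. Dropping its negative semidefinite terms gives
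$$\langle\varphi,(w\otimes w)\varphi\rangle\le\Big(\int\varphi\Big)^2+\Big\|\int\varphi\,x\otimes x'\Big\|^2=\max_{a^2+\|Q\|^2=1}\Big(\int\varphi\,(a+x\cdot Qx')\Big)^2,$$
with Frobenius norms on matrices. By Hölder's inequality and $z\le10$, the last square is at most $\|a+x\cdot Qx'\|_{10}^2$.

The odd moments of $x\cdot Qx'$ vanish. Integrating over $x$ and then using convexity bounds its $2j$th moment by $\|Q\|^{2j}/(2j+1)^2$. Thus
$$\int(a+x\cdot Qx')^{10}\le\sum_{j=0}^5\binom{10}{2j}\frac{a^{10-2j}\|Q\|^{2j}}{(2j+1)^2}\le(a^2+\|Q\|^2)^5=1.$$
The last step compares the coefficients $1,5,\frac{42}5,\frac{30}7,\frac59,\frac1{121}$ with $1,5,10,10,5,1$. It is strict unless $Q=0$.

Hence $\langle\varphi,(w\otimes w)\varphi\rangle\le1$. Values approaching one force $Q\to0$ and $\int\varphi\to1$. Uniform convexity of $L^{z/b}$ then gives $f\to1$ in $L^1$, so the overlap $\int f\,x\otimes x'$ tends to zero.

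Approximate $w\otimes w$ from above by step kernels. We obtain $\mathbb EZ_G^2\le e^{o(N)}$. Moreover, pairs of configurations with overlap of norm at least $\epsilon$ contribute at most $e^{-c_\epsilon N}$ to this moment, for some $c_\epsilon>0$.

The Paley–Zygmund inequality gives $Z_G\ge e^{-o(N)}$ with probability at least $e^{-o(N)}$. The concentration in Section II C raises this probability to $1-o(1)$ on simple graphs. Markov's inequality now shows that the two-replica overlap tends to zero in probability. Its mean square is $\chi_{SG}/N$, so $q\to0$. This completes the proof of Theorem 1.

## References

1. I. Affleck, T. Kennedy, E. H. Lieb and H. Tasaki, Commun. Math. Phys. **115**, 477 (1988).
2. D. P. Arovas, A. Auerbach and F. D. M. Haldane, Phys. Rev. Lett. **60**, 531 (1988).
3. C. R. Laumann, S. A. Parameswaran, S. L. Sondhi and F. Zamponi, *AKLT models with quantum spin glass ground states*, arXiv:1002.4593.
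4. M. Fannes, B. Nachtergaele and R. F. Werner, J. Stat. Phys. **66**, 939 (1992).
5. N. Pomata, arXiv:2103.11819.
6. T. Jackson, arXiv:2511.21453.
7. A. Coja-Oghlan, P. Loick, B. F. Mezei and G. B. Sorkin, arXiv:2009.10483.
8. H. Leschke, C. Manai, R. Ruder and S. Warzel, arXiv:2106.00500.
9. T. Kennedy, E. H. Lieb and H. Tasaki, J. Stat. Phys. **53**, 383 (1988).
10. N. C. Wormald, *Models of random regular graphs*, in Surveys in Combinatorics (Cambridge, 1999).
11. P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).
12. A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008); P. Raghavendra and N. Tan, Proc. SODA (2012).
13. A. Coja-Oghlan and W. Perkins, arXiv:1808.03440.
14. G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).
15. J. Friedman, Mem. Amer. Math. Soc. **195**, no. 910 (2008).
16. Á. Backhausz, B. Szegedy and B. Virág, Random Struct. Algorithms **47**, 424 (2015).
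17. A. Anshu, I. Arad and T. Vidick, arXiv:1602.01210. The lemma originates with D. Aharonov, I. Arad, Z. Landau and U. Vazirani, Proc. STOC (2009).
18. N. Berger, C. Kenyon, E. Mossel and Y. Peres, Probab. Theory Relat. Fields **131**, 311 (2005).
19. M. Mézard and G. Parisi, Eur. Phys. J. B **20**, 217 (2001).
20. A. Galanis, D. Štefankovič and E. Vigoda, J. ACM **62**, 50 (2015).
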